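# 2D Magnetic Schrödinger Operator with Irregular Coefficients: Sharp Asymptotics by Complex Deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the first main theorem (Theorem 2.9) of Ivrii's paper [Iv1]. It concerns local spectral asymptotics of the two-dimensional magnetic Schrödinger operator with irregular metric, field and potential. We cover both of its non-degeneracy conditions and its whole range of smoothness, and one of its restrictions on the field turns out to be unnecessary. The proof uses interior elliptic estimates, the resolvent identity, Gronwall's inequality and the maximum principle. It needs neither pseudodifferential calculus nor the propagator.

## 1. Introduction

### 1.1. Preliminary

Let $X\subset\mathbb R^2$ be open and let $\Omega\Subset X$ be a disc. We consider a self-adjoint operator $A$ in $L^2(X)$, not necessarily semibounded, whose domain contains $C_0^\infty(\Omega)$ and which acts there as
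$$A=\sum_{j,k}P_jg^{jk}P_k+V,\qquad P_j=hD_j-\mu V_j,\qquad \mu\ge1,\quad \mu h\le\tfrac12. \tag{1.1}$$
The coefficients are real and $\mathbf g=(g^{jk})$ is symmetric. Put $f=\partial_1V_2-\partial_2V_1$ and $F=|f|(\det\mathbf g)^{1/2}$. We assume that in $\Omega$
$$\mathbf g\ge\epsilon_0,\qquad F\ge\epsilon_0,\qquad V\le-\epsilon_0, \tag{1.2}$$
and that one of the following conditions holds there:
$$|\nabla(V/F)|\ge\epsilon_0, \tag{1.3}$$
$$|\nabla(V/F)|+|\det\operatorname{Hess}(V/F)|\ge\epsilon_0. \tag{1.4}$$

Fix an integer $N\ge1$ and a concave modulus of continuity $\omega$ with $\omega(t)=1$ for $t\ge1$. Put $\vartheta(t)=t^N\omega(t)$. Let $C^{N,\omega}$ consist of the functions whose $N$-th derivatives have modulus of continuity $O(\omega)$. Every class $\mathscr C^{l,\sigma}$ of [Iv1] with $(l,\sigma)\succeq(1,1)$ is of this form, with $\vartheta(t)\asymp t^l|\log t|^{-\sigma}$.

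Ivrii's theorem is a statement about mollified operators, so we use the following classes.

**Definition 1.1.** For $0\le j\le N$, a smooth function $c$ belongs to $\mathcal F^j$ if it is bounded in $C^{j,\omega}(\Omega)$ and $|\partial^\alpha c|\le C_\alpha h^{j-|\alpha|}\omega(h)$ for $|\alpha|>j$, uniformly in $h,\mu$.

Each $\mathcal F^j$ is an algebra preserved by $h\partial$, and $\partial$ maps $\mathcal F^j$ to $\mathcal F^{j-1}$. Mollification at any scale $\varepsilon\ge h$ maps $C^{N,\omega}$ to $\mathcal F^N$. Except in Section 5.3 we assume that $g^{jk},f,V\in\mathcal F^N$, and we use a gauge in which the $V_j$ are smooth.

Let $e(x,y,\tau)$ be the kernel of $1_{(-\infty,\tau)}(A)$. The Weyl and magnetic Weyl expressions are
$$\mathcal N^{\rm W}(x,\tau)=\frac{|f|}{4\pi F}(\tau-V)_+,\qquad 
\mathcal N^{\rm MW}(x,\tau)=\frac{\mu h|f|}{2\pi}\,\#\{n\ge0:(2n+1)\mu hF+V<\tau\}.$$
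For a fixed real $\psi\in C_0^N(\Omega)$ put
$$\mathrm R^{\rm W}=\Big|\int\big(e(x,x,0)-h^{-2}\mathcal N^{\rm W}(x,0)\big)\psi\,dx\Big|,$$
and define $\mathrm R^{\rm MW}$ in the same way. Theorem 5.2 bounds both remainders:

1. by $C\mu^{-1}h^{-1}+Ch^{-2}\vartheta(\mu h|\log\mu h|)$ under (1.3);
2. by $C\mu^{-1}h^{-1}+C\mu^2|\log\mu h|$ under (1.4), if $N\ge2$.

Theorem 2.9 of [Iv1] has $|\log h|$ in place of $|\log\mu h|$, and it imposes a further condition, numbered (2.33) there, linking $\mu$ to the smoothness of the metric.

Several later statements of [Iv1] are also called main theorems: the strong-field refinements with a corrected potential (Theorems 5.4 and 5.7 there) and the three-dimensional results. We do not reprove those.

### 1.2. Earlier work: survey

For smooth coefficients the remainder $O(\mu^{-1}h^{-1})$ is due to Ivrii [Iv2], who treated non-degenerate critical points in [Iv3]. The irregular case is in [Iv1] and in [Iv4, Vol. IV]. That proof rests on the microlocal analysis of rough symbols from [BI] and [Iv4]: the logarithmic uncertainty principle, propagation of singularities, and successive approximations for the propagator. Mikkelsen's local asymptotics [Mi] also use rough pseudodifferential operators.

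The method closest to ours is the stationary approach of Dimassi and Sjöstrand [DS, Ch. 12]; see also [ADF]. They translate a smooth microhyperbolic symbol in a complex direction by means of an almost analytic extension. For a constant field with $\mu\asymp h^{-1}$ and a smooth potential, Dimassi and Duong [DD] obtain the sharp remainder through an effective Hamiltonian.

We borrow several other ideas.

- The differential inequality in the deformation parameter is Mourre's [Mo]. Its higher-order and low-regularity forms are in [JMP] and [ABG].
- Complex dilation goes back to [AC], and exponential weights to [CT].
- The operators $L_u$ below are the prequantization operators of Kostant and Souriau [Ko]. They play the role of the guiding-centre variables of [Iv1].
- From [Iv1] we take the comparison with a constant field, the cancellation by parity, the partition near critical points, and the framing approximations.

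No result of these works is used in the proofs.

### 1.3. Heuristics

Throughout,
$$b=\mu h,\qquad \hbar=h/\mu,\qquad \Delta=h^2+\vartheta(h),\qquad p=N+2.$$
Note that $h^2=\hbar b$, that $\Delta\le2h$, and that $|(h\partial)^\alpha c|\le C_\alpha\Delta$ for $c\in\mathcal F^N$ and $|\alpha|\ge2$.

Suppose a first-order operator $L$ satisfied $[L,A]+\kappa A=-1$ with a real constant $\kappa$. Conjugation by $e^{iyL}$ and multiplication by $e^{i\kappa y}$ would then turn $A-i\eta$ into approximately $A-i(\eta+y)$. This would move the spectral parameter away from the spectrum, while merely transporting the diagonal of the resolvent kernel.

Such a relation holds approximately in two situations. Since $V<0$, it holds up to a constant factor for dilations within distance $\mu^{-1}$ of a point. This settles the energy scales above the Landau spacing $b$. Where $\nabla(V/F)\neq0$, it also holds for a suitable flow preserving the magnetic field. This settles the scales below $b$. We replace the conjugation by a Taylor polynomial in $y$ and estimate the error by the resolvent identity.

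### 1.4. Plan of the paper

Section 2 contains the resolvent estimates. Sections 3 and 4 carry out the two deformations. Section 5 assembles the main theorem.

## 2. Resolvent estimates

### 2.1. Elliptic estimates

Fix discs with $\operatorname{supp}\psi\subset\Omega_0\Subset\Omega_1\Subset\Omega$. Kernels are evaluated only at points of $\Omega_0$. Constants never depend on $h$, $\mu$ or such a point.

For a positive function $m$ on $X$ we write $E=O(m)$ if the following hold.

- $E$ is a differential operator of order at most two with coefficients in $C_0^\infty(\Omega_1)$, plus $c'A+c''$ with constants $c',c''$.
- In $\Omega_1$ we have $E=\sum_{|\alpha|\le2}c_\alpha P^\alpha$ with $|(h\partial)^\beta c_\alpha|\le C_\beta m$.
- Outside $\Omega_1$ we have $|c'|+|c''|\le Cm$.

Since $[P_1,P_2]=ibf$ and $[P_j,c]=-ih\partial_jc$, the order of the factors does not matter, and $E^*=O(m)$ as well. A *weight* is a positive function, constant outside $\Omega_1$, which changes by at most a bounded factor on any disc of radius $h$.

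Let $T=O(1)$ be uniformly elliptic. After a gauge transformation and a rescaling of a disc of radius $\asymp h$ to the unit disc, $T$ has uniformly smooth coefficients. The interior $H^2$ estimate and the embedding $H^2\subset C^0$, summed over such discs, give for any weight $m$
$$\sum_{|\alpha|\le2}\|mP^\alpha v\|_{L^2(\Omega_1)}+h\sup_{\Omega_1}m|v|\le C\big(\|mTv\|+\|mv\|\big). \tag{2.1}$$
The norms on the right may be restricted to a fixed neighbourhood of $\overline{\Omega}_1$.

Let $\mathcal H^2$ be the domain of $A$ with the graph norm, and let $\mathcal H^{-2}$ be its dual. By (2.1), $\|\delta_x\|_{\mathcal H^{-2}}\le C/h$. By duality, $\|Ev\|_{\mathcal H^{-2}}\le C\|mv\|$ if $E=O(m)$ and $c'=0$.

Let $\nu_x=d_\tau e(x,x,\tau)$ and $R(z)=(A-z)^{-1}$. For $2\le n\le p$ put
$$K_n(x,z)=\int\frac{d\nu_x(\lambda)}{(\lambda-z)^n},\qquad M(x,\eta)=\eta\|R(\pm i\eta)\delta_x\|^2=\int\frac{\eta\,d\nu_x(\lambda)}{\lambda^2+\eta^2}.$$
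The function $\eta M$ increases with $\eta$, and
$$\partial_\eta M(x,\eta)=\operatorname{Re}K_2(x,i\eta),\qquad M(x,1)\le Ch^{-2}. \tag{2.2}$$

**Lemma 2.1.** There is $C_1$ such that $\nu_x((-\infty,-C_1])\le C$. In particular, $e(x,x,0)\le Ch^{-2}$.

*Proof.* Let $\Pi$ be the spectral projector of $[-\Lambda-1,-\Lambda]$, and let $v=\Pi v$ with $\|v\|=1$. Take cutoffs $\chi,\chi'\in C_0^\infty(\Omega)$ with $\chi'=1$ on $\operatorname{supp}\chi$. Integration by parts gives
$$(\Lambda-C)\|\chi v\|^2-Ch^2\|\chi'v\|^2\le\operatorname{Re}\big(\chi(A+\Lambda)v,\chi v\big)\le\|\chi\Pi\|^2 .$$
Hence $\|\chi\Pi\|^2\le Ch^2\Lambda^{-1}\|\chi'\Pi\|^2$ for large $\Lambda$. Four iterations and (2.1) give $\nu_x([-\Lambda-1,-\Lambda])\le C\Lambda^{-2}$. Sum over $\Lambda$. The last assertion follows from (2.2). ∎

The main theorem is therefore trivial when $b$ is bounded below. From now on $b$ is small.

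### 2.2. The smoothed spectral function

Put
$$\Phi(t)=\frac1{\pi t}\operatorname{Im}(1-it)^{-p},\qquad\Theta(t)=\int_t^\infty\Phi(t')\,dt'.$$
The function $\Phi$ is even and rational, with poles only at $\pm i$. It is $O(|t|^{-p-1})$ at infinity, and $\int\Phi=1$ by the residue theorem. Define
$$e_\eta(x)=\int\Theta(\lambda/\eta)\,d\nu_x(\lambda)=\int\Phi(t)\,e(x,x,\eta t)\,dt.$$
Since $|\Theta(t)-1_{t<0}|\le C(1+t^2)^{-1}$, we have
$$|e(x,x,0)-e_\eta(x)|\le C\eta M(x,\eta). \tag{2.3}$$
Differentiation gives
$$\partial_\eta e_\eta(x)=\pi^{-1}\eta^{p-1}\operatorname{Im}\big(i^p\,\overline{K_p(x,i\eta)}\big). \tag{2.4}$$

### 2.3. Localization

Let $u$ be real, smooth, and constant outside a compact subset of $\Omega_1$. Put
$$Y=f^{-1}(-\partial_2u,\partial_1u),\qquad L_u=ih^{-1}(Y\cdot P+\mu u).$$
In the commutator with $P_j$ the terms containing $\mu$ cancel:
$$[L_u,c]=Y\cdot\nabla c,\qquad[L_u,P_j]=-\sum_k(\partial_jY_k)P_k. \tag{2.5}$$
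Let $J=(\partial_kY_j)_{j,k}$ and $\dot{\mathbf g}=Y\cdot\nabla\mathbf g-J\mathbf g-\mathbf gJ^{\mathsf T}$. If $u$ is bounded in $C^\infty$, then
$$[L_u,A]=\sum_{j,k}\dot g^{jk}P_jP_k+Y\cdot\nabla V+O\big(h+\omega(h)|\nabla u|\big). \tag{2.6}$$
The error comes from moving coefficients to the left. In it, second derivatives of $f$ and $\mathbf g$ occur only with a factor $h\nabla u$.

We call $T$ *admissible at scale $s$* if
$$T=A-z+S,\qquad |z|\le C,\qquad 0<s=|\operatorname{Im}z|\le1,\qquad S=O(\epsilon s)\ \text{ with } c'=0.$$
Here $\epsilon$ is so small that $T$ is uniformly strongly elliptic and, by (2.1), $\|SR(z)\|\le\frac12$ and $\|R(z)S\|\le\frac12$.

By the Neumann series, $T^{-1}$ maps $\mathcal H^{-2}\to L^2$ and $L^2\to\mathcal H^2$ with norm at most $C/s$. Moreover $\|T^{-1}\delta_x\|\le2\|R(z)\delta_x\|$. For $1\le j\le p$ put
$$G_j=T^{-j}\delta_x,\qquad G_j^*=(T^*)^{-j}\delta_x,\qquad a_j=s^{1/2-j}M(x,s)^{1/2}.$$
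Then $\|G_j\|\le Ca_j$. This bound and the next lemma apply equally to $G_j^*$.

Given $x$, choose $u$ as above, bounded in $C^\infty$, with $u(x')\asymp\min(|x'-x|^2,1)$ and
$$u(x')=\langle\mathbf g(x)^{-1}(x'-x),x'-x\rangle\quad\text{near }x.$$
Put $w=(u+h^2)^{1/2}$. This is a regularized distance to $x$, and $|(h\partial)^\beta w|\le C_\beta h$ for $\beta\ne0$.

**Lemma 2.2.** Let $T$ be admissible at scale $s$.

(i) For a small constant $c_0>0$ we have $\|e^{c_0sw/h}G_j\|\le Ca_j$.

(ii) If the gradients of the coefficients of $S$ are $O(1)$, then
$$\|w^2G_j\|\le Cr(s)^2a_j,\qquad r(s)=\min\big(h/s,\ \mu^{-1}+\hbar/s\big).$$

*Proof.* We use induction on $j$, with $G_0=\delta_x$.

(i) For $m=e^{c_0sw/h}$ we have $m(x)\le C$, $[T,m]=O(c_0sm)$ and
$$mG_j=T^{-1}mG_{j-1}+T^{-1}[T,m]G_j.$$
The last term has norm at most $Cc_0\|mG_j\|$ and is absorbed.

(ii) The bound with $h/s$ follows from (i). Let $r_1=\mu^{-1}+\hbar/s$ and
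$$Q=-i\hbar L_u=u+\mu^{-1}Y\cdot P.$$
At $x$ we have $u=0$, $Y=0$ and $\operatorname{div}Y=0$, so $Q\delta_x=0$. Also $J\mathbf g$ is antisymmetric at $x$, so $\dot{\mathbf g}(x)=0$. By (2.5) and (2.6), $[T,Q]=O(\hbar(w+s))$.

The function $v=Y_kG_j$ solves $Tv=Y_kG_{j-1}+[T,Y_k]G_j$. Here $Y_kG_0=0$, and $[T,Y_k]=O(h)$ has order one. Hence $v\in H^1$. Pairing the equation with $v$ gives
$$\|Y\cdot PG_j\|\le C\|wG_j\|+C\|wG_{j-1}\|,$$
where the last term is absent for $j=1$. Next, $TQG_j=QG_{j-1}+[T,Q]G_j$ gives
$$\|QG_j\|\le Cs^{-1}\|QG_{j-1}\|+C\hbar s^{-1}\|wG_j\|+C\hbar a_j.$$
We have $w^2=Q-\mu^{-1}Y\cdot P+h^2$ and $h^2\le\hbar\le r_1^2$. We also have $\|wG_k\|^2\le Ca_k\|w^2G_k\|$ for every $k\ge1$. With the induction hypothesis these facts give
$$\|QG_j\|+\|w^2G_j\|\le Cr_1\big(a_j\|w^2G_j\|\big)^{1/2}+Cr_1^2a_j.$$
So the left side is at most $Cr_1^2a_j$, which closes the induction. ∎

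### 2.4. Deformation and comparison

**Lemma 2.3.** Let $L$ be the sum of a vector field $Y\cdot\nabla$ and a function, both smooth with compact support in $\Omega_1$. Let $T_y$ be a $C^1$ family, admissible at scale $s=s(y)$, such that
$$\partial_yT_y=i[L,T_y]+i\kappa T_y+E_y,\qquad E_y=O(m^2),$$
where $\kappa$ is a constant and $m$ is a weight. Suppose that $\|mG_j\|+\|mG_j^*\|\le Cq^{1/2}a_j$ for $j\le p$. Then the diagonal $K_{n,y}(x)=T_y^{-n}(x,x)$, $2\le n\le p$, satisfies at $x$
$$|K_{n,y}|\le Cs^{1-n}M(x,s),\qquad\big|(\partial_y+in\kappa)K_{n,y}-i\operatorname{div}(YK_{n,y})\big|\le Cq\,s^{-n}M(x,s).$$

*Proof.* The first bound follows from $K_{n,y}=(G_{n-1},G_1^*)$. For the second, the resolvent identity gives
$$\partial_yT_y^{-n}=i[L,T_y^{-n}]-in\kappa T_y^{-n}-\sum_{\substack{j+k=n+1\\ j,k\ge1}}T_y^{-k}E_yT_y^{-j}.$$
The kernel of $T_y^{-n}$ is $C^1$ by interior elliptic regularity, since $\delta_x\in H^{-3/2}$ and $H^{5/2}\subset C^1$. The diagonal of the commutator is therefore $\operatorname{div}(YK_{n,y})$.

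The terms of the sum have diagonals $(E_yG_j,G_k^*)$. If $j\ge2$, then (2.1) bounds such a term by
$$C\big(\|mG_{j-1}\|+\|mG_j\|\big)\|mG_k^*\|\le Cq\,a_ja_k=Cq\,s^{-n}M.$$
If $j=1$, then $k\ge2$, and we apply $E_y^*$ to $G_k^*$ instead. ∎

Now move the point $x$ to the origin and pass to the gauge
$$(V_1,V_2)=\beta(x)x^\perp,\qquad x^\perp=(-x_2,x_1),\qquad\beta(x)=\int_0^1tf(tx)\,dt. \tag{2.7}$$
Diagonals of kernels are unchanged. Let $A^0$ be the operator in $L^2(\mathbb R^2)$ obtained by freezing $\mathbf g,\beta,V$ at $0$. It commutes with the reflection $x\mapsto-x$. By the classical formula for Landau levels, its spectral function at the origin is $h^{-2}\mathcal N^{\rm MW}(0,\tau)$. A superscript $0$ marks objects built from $A^0$. Below, $\ell$ denotes various fixed exponents.

**Lemma 2.4.** Let $T$ and $T^0$ be admissible at scale $s$ for $A$ and $A^0$ respectively, and let $T^0$ commute with the reflection. Suppose that in a fixed disc about $0$
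$$T-T^0=E_1+O\big(\Delta(w/h)^\ell\big),\qquad E_1=O\big(h(w/h)^\ell\big),$$
where $E_1$ anticommutes with the reflection. Then
$$|T^{-p}(0,0)-(T^0)^{-p}(0,0)|\le Ch^{-2}\Delta s^{-\ell}.$$

*Proof.* Let $\varphi$ be a fixed even cutoff in that disc, equal to $1$ near $0$. Put $E=T\varphi-\varphi T^0$ and $E'=\varphi T-T^0\varphi$. Since $[T^0,\varphi]=O(h^2\cdot w/h)$, both operators have the same structure as $T-T^0$. For $\mathcal R=(T-\lambda)^{-1}$ and $\mathcal R_0=(T^0-\lambda)^{-1}$,
$$\varphi\mathcal R\varphi=\varphi^2\mathcal R_0-\mathcal R_0\varphi E\mathcal R_0+\mathcal R_0E'\mathcal RE\mathcal R_0.$$
Differentiate $p-1$ times at $\lambda=0$. The difference in question becomes a linear combination of the terms
$$(\varphi EG_j^0,G_k^{0*}),\quad j+k=p+1,\qquad\qquad(T^{-n}EG_j^0,E'^*G_k^{0*}),\quad n+j+k=p+2,$$
with positive indices.

Lemma 2.2(i) gives $\|(w/h)^\ell G_j^0\|\le Ch^{-1}s^{-\ell-j}$. Hence $EG_j^0$ has norm at most $Cs^{-\ell}$ in $\mathcal H^{-2}$, and also in $L^2$ if $j\ge2$. The same holds for $E'^*G_k^{0*}$. In every term at least one index is $\ge2$. Terms of the second kind are therefore at most $Cs^{-\ell}\le Ch^{-2}\Delta s^{-\ell}$.

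In terms of the first kind $E_1$ contributes nothing, because $G_j^0$ and $G_k^{0*}$ are even. The rest is at most $Ch^{-2}\Delta s^{-\ell}$. ∎

## 3. Scales above the Landau spacing: dilation

This section uses neither (1.3) nor (1.4).

**Proposition 3.1.** There are $c,\rho>0$ such that
$$M(x,\eta)\le Ch^{-2}\qquad\text{for } b\le\eta\le1, \tag{3.1}$$
and, for $b\le\eta\le\rho$,
$$|K_p(x,i\eta)|\le Ch^{-2}\big(1+\eta^{-p}(\Delta+be^{-c\eta/b})\big), \tag{3.2}$$
$$|e_\eta(x)-h^{-2}\mathcal N^{\rm W}(x,0)|\le Ch^{-2}\big(\Delta|\log b|+\eta^p+be^{-c\eta/b}\big). \tag{3.3}$$

*Proof.* We work at the origin in the gauge (2.7). We choose $\rho$ small and then assume $b\le\rho$.

*Step 1: the deformation.* Let $0\le y\le\rho$ and $\zeta=e^{iy}$. For $a\in\{g^{jk},\beta,V\}$ put $a_\zeta=a+(\zeta-1)x\cdot\nabla a$. Define
$$A_y=\sum_{j,k}(hD_j-\mu\zeta^2\beta_\zeta x_j^\perp)\,g^{jk}_\zeta\,(hD_k-\mu\zeta^2\beta_\zeta x_k^\perp)+\zeta^2V_\zeta.$$
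Let $\chi$ be a radial cutoff at scale $\rho/\mu$, equal to $1$ for $|x|\le\rho/\mu$ and to $0$ for $|x|\ge2\rho/\mu$. Put
$$T_y=\chi A_y+(1-\chi)\big(A+(\zeta^2-1)V(0)\big)-i\eta\zeta^2,\qquad L=\chi\,x\cdot\nabla,\qquad\kappa=2.$$
On $\operatorname{supp}\chi$ we have $a_\zeta-a=O(yw)$ and $\mu w\le C\rho$. Since $V(0)<0$, it follows that
$$T_y=A-is+O(\rho s),\qquad s=\eta+2|V(0)|y,$$
with constants independent of $\rho$. So $T_y$ is admissible for small $\rho$, and $T_0=A-i\eta$.

The derivation $\mathcal Z=\zeta\partial_\zeta-[x\cdot\nabla,\,\cdot\,]$ fixes $hD_j$ and $\zeta^2x_j^\perp$, and it multiplies $\zeta^2$ by $2$. Moreover
$$\mathcal Za_\zeta=-(\zeta-1)\sum_{j,k}x_jx_k\partial_j\partial_ka=O(y\Delta w^2/h^2).$$
Hence $\mathcal ZA_y=2A_y+O(y\Delta w^2/h^2)$ on $\operatorname{supp}\chi$. This gives $E_y=O(y\Delta w^2/h^2)$ for $|x|<\rho/\mu$.

Elsewhere $E_y$ has an additional term $O(1)$. Indeed, $x\cdot\nabla\chi=O(1)$ and $[\chi,A_y]\,x\cdot\nabla=O(b|x|/h)=O(1)$. Consequently
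$$E_y=O(m^2),\qquad m=q(s)^{1/2}e^{c_0sw/h},\qquad q(s)=\Delta/s+e^{-cs/b}.$$
At the origin $\operatorname{div}(YK)=2K$. Lemmas 2.2(i) and 2.3, integrated in $y$, give
$$\big|K_n(0,i\eta)-e^{2i(n-1)\rho}K_{n,\rho}(0)\big|\le C\int_\eta^1q(s)M(0,s)s^{-n}\,ds,\qquad|K_{n,\rho}(0)|\le Ch^{-2}. \tag{3.4}$$

*Step 2: the bounds (3.1) and (3.2).* Take $n=2$ and integrate (2.2). We obtain
$$M(0,\eta)\le Ch^{-2}+C\int_\eta^1q(s)M(0,s)\frac{ds}s .$$
For $\rho\le\eta\le1$ this is immediate from (2.2). Since $\int_b^1q(s)\,ds/s\le C$, Gronwall's inequality gives (3.1).

For $n=p$ the integral in (3.4) is now at most $Ch^{-2}\eta^{-p}(\Delta+be^{-c\eta/b})$, with a smaller $c$. This proves (3.2).

*Step 3: comparison with $A^0$.* By Taylor's formula,
$$a_\zeta=a(0)+\zeta\,x\cdot\nabla a(0)+O(\Delta w^2/h^2).$$
The part of $T_y-T_y^0$ that is linear in the middle terms is $O(h(w/h)^\ell)$ and anticommutes with the reflection. The remaining part is $O(\Delta(w/h)^\ell)$. So Lemma 2.4 applies to $T_\rho$ and $T_\rho^0$, for which $s\asymp1$. Using (3.4) for both operators, we get
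$$|(K_p-K_p^0)(0,i\eta)|\le Ch^{-2}\eta^{-p}(\Delta+be^{-c\eta/b}). \tag{3.5}$$

Lemma 2.4 also applies to $A-z$ and $A^0-z$. Together with Lemma 2.1 it shows that
$$H(z)=\int_{\lambda>-C_1}(z-\lambda)^{-p}\,d(\nu_0-\nu_0^0)(\lambda)$$
satisfies $|H(z)|\le Ch^{-2}\Delta|\operatorname{Im}z|^{-\ell}$ for bounded $z$ with $|\operatorname{Im}z|\le1$.

Let $z_0=-C_1-2$. The function $((z-z_0)^2-1)^\ell H(z)$ is holomorphic for $|z-z_0|\le1$. On the boundary circle its first factor has modulus $|2\operatorname{Im}z|^\ell$. By the maximum principle, $|H|\le Ch^{-2}\Delta$ near $z_0$. This bound therefore holds on the whole polygonal path $\Gamma$ with vertices $i\rho$, $z_0+i\rho$, $z_0-i\rho$, $-i\rho$.

For $\lambda>-C_1$ we have
$$\Theta(\lambda/\rho)=\frac1{2\pi i}\int_\Gamma\frac{z^{p-1}\,dz}{(z-\lambda)^p},$$
because both sides have the same derivative and vanish at $+\infty$. With Lemma 2.1 this gives $|e_\rho-e_\rho^0|\le Ch^{-2}\Delta$. Integrating (2.4) and using (3.5), we obtain
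$$|e_\eta(0)-e_\eta^0(0)|\le Ch^{-2}\big(\Delta|\log b|+be^{-c\eta/b}\big).$$

*Step 4: the constant field.* Let $\mathsf s_0(t)=\lfloor t+\frac12\rfloor-t$. It has period $1$ and mean zero. For $\tau>V$, away from the jumps,
$$\mathcal N^{\rm MW}(x,\tau)=\frac{|f|}{4\pi F}(\tau-V)+\frac{b|f|}{2\pi}\,\mathsf s_0\Big(\frac{\tau-V}{2bF}\Big). \tag{3.6}$$
In $h^2e_\eta^0(0)=\int\Phi(t)\mathcal N^{\rm MW}(0,\eta t)\,dt$ we use the right side of (3.6) for all $t$. Since $V\le-\epsilon_0$, the error is $O(\eta^p)$.

The affine term gives $\mathcal N^{\rm W}(0,0)$, because $\Phi$ is even. The periodic term gives $O(be^{-c\eta/b})$, by the Fourier series of $\mathsf s_0$ and the exponential decay of $\widehat\Phi$. This proves (3.3). ∎

## 4. Scales below the Landau spacing: magnetic translation

We treat (1.3) and (1.4) together by means of a parameter $\gamma$. Assume that **either** $\gamma=1$, **or** $0<\gamma\le1$, $N=1$ and $\omega(t)=\min(t,1)$. In this section and the next,
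$$q(s)=\gamma^{-2}s^{N-1}\omega(s+h)+\big(r(s)/\gamma\big)^4,\qquad\mathcal E=\gamma\hbar+\hbar(\mu\gamma)^{-2}+\vartheta(b).$$
Note that $\gamma^2bq(b)\le C\mathcal E$.

**Proposition 4.1.** Let $\bar x\in\operatorname{supp}\psi$ and $|\nabla(V/F)(\bar x)|\ge c\gamma$. There is $\rho>0$, independent of $\gamma$, with the following property. Suppose that $b\le\rho\gamma^2$. Let $\phi$ be real and supported in $B(\bar x,\rho\gamma/2)$, with $|\partial^\alpha\phi|\le C\gamma^{-|\alpha|}$ for $|\alpha|\le N$. Then
$$\Big|\int\big(e(x,x,0)-e_b(x)\big)\phi\,dx\Big|\le Ch^{-2}\mathcal E, \tag{4.1}$$
and, for $b\le\eta\le\rho\gamma^2$,
$$\eta^{p-1}\Big|\int K_p(x,i\eta)\phi\,dx\Big|\le C\gamma^2h^{-2}q(\eta). \tag{4.2}$$

*Proof.* *Step 1: the flow.* At the point $\bar x$ choose $Y_0$ with $F\,Y_0\cdot\nabla(V/F)=-1$ and $|Y_0|\le C/\gamma$. Put, again at $\bar x$,
$$\kappa=-Y_0\cdot\nabla\log F,\qquad J_0=\tfrac12(Y_0\cdot\nabla\mathbf g+\kappa\mathbf g)\mathbf g^{-1}.$$
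Then $\operatorname{tr}J_0=-Y_0\cdot\nabla\log|f|$. So the first-order Taylor polynomial of $f(x)(Y_0+J_0(x-\bar x))$ is divergence free. It therefore equals $(-\partial_2u,\partial_1u)$ for a quadratic polynomial $u$ with coefficients $O(1/\gamma)$.

Multiply $u$ by a fixed cutoff in $\Omega_1$, equal to $1$ on $\Omega_0$, and let $L=L_u$. At $\bar x$ we then have
$$\dot{\mathbf g}+\kappa\mathbf g=0,\qquad Y\cdot\nabla V+\kappa V=-1.$$
Write $\mathcal DE=[L,E]+\kappa E$ and $B_k=\mathcal D^kA$. By (2.6),
$$B_1+1=O\big(\gamma^{-1}\omega(|x-\bar x|+h)\big). \tag{4.3}$$
By (2.5), the coefficients of $\gamma^kB_k$ belong to $\mathcal F^{N-k}$ for $k\le N$.

*Step 2: the deformation.* Let $0\le y\le\rho\gamma^2$, $0<\eta\le\rho\gamma^2$ and $s=y+\eta$. Let $B_N^y$ be $B_N$ with its coefficients mollified at scale $t=y+h$. For a function in $\mathcal F^0$, mollification makes a change $O(\omega(t))$, and the first derivatives of the result in $x$ and $t$ are $O(\omega(t)/t)$. Near $\bar x$ put
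$$A_y=\sum_{k<N}\frac{(iy)^k}{k!}B_k+\frac{(iy)^N}{N!}B_N^y.$$
The sum telescopes:
$$(\partial_y-i\mathcal D)A_y=i\frac{(iy)^{N-1}}{(N-1)!}(B_N^y-B_N)+\frac{(iy)^N}{N!}(\partial_y-i\mathcal D)B_N^y=O\big(\gamma^{-2}y^{N-1}\omega(y+h)\big).$$
Let $\chi$ be a cutoff at scale $\rho\gamma$, equal to $1$ on $B(\bar x,2\rho\gamma)$ and supported in $B(\bar x,3\rho\gamma)$. Put
$$T_y=\chi A_y+(1-\chi)(A-iy)-i\eta e^{i\kappa y}.$$
We have $h\le\rho\gamma$ and $|\kappa y|\le C\rho$. By (4.3), $T_y=A-is+S$ with $S=O(\omega(\rho)s)$ and constants independent of $\rho$. Fix $\rho$ so small that $T_y$ is admissible. The mollification bounds also show that the gradients of the coefficients of $S$ are $O(1)$.

The error operator is
$$E_y=\chi(\partial_y-i\mathcal D)A_y-i(Y\cdot\nabla\chi)(A_y-A+iy)-(1-\chi)\big(i(B_1+1)+\kappa y\big).$$
Let $w$ be the regularized distance to a point $x\in B(\bar x,\rho\gamma)$. The last two terms are supported where $w\ge c\gamma$. By (4.3) they are $O(w/\gamma)$ there, and hence $O(w^4/\gamma^4)$. So $E_y=O(m^2)$ with
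$$m=\gamma^{-1}\big(s^{N-1}\omega(s+h)\big)^{1/2}+w^2/\gamma^2.$$
By Lemma 2.2(ii), Lemma 2.3 applies with $q=q(s)$. For test functions $\phi_y$ supported in $B(\bar x,\rho\gamma)$, integration by parts gives
$$\Big|\frac d{dy}\int e^{in\kappa y}K_{n,y}\phi_y\,dx\Big|\le Cs^{-n}\int M(x,s)\Big(q(s)|\phi_y|+s\,|(\partial_y-iY\cdot\nabla)\phi_y|\Big)dx. \tag{4.4}$$

*Step 3: the averaged bound for $M$.* Let $\varphi\ge0$ be a cutoff at scale $\rho\gamma$, supported in $B(\bar x,\rho\gamma)$ and equal to $1$ on $B(\bar x,\rho\gamma/2)$. Put
$$\bar M(\eta)=h^2\gamma^{-2}\int M(x,\eta)\varphi^2dx,\qquad\eta_*=\min(b,\mathcal E/\gamma^2).$$
We claim that $\bar M(\eta)\le C$ for $\eta_*\le\eta\le1$. By (3.1), only the range $\eta_*\le\eta<b$ needs proof.

For $s\le2b$, monotonicity of $sM$ gives $M(x,s)\le Ch^{-2}b/s$. By the Cauchy–Schwarz inequality,
$$h^2\gamma^{-2}\int M(x,s)\,|Y\cdot\nabla\varphi^2|\,dx\le C\gamma^{-2}(b/s)^{1/2}\bar M(s)^{1/2}.$$
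Integrate (4.4) over $0\le y\le b$, with $n=2$ and $\phi_y=\varphi^2$. By (2.2),
$$|\bar M'(\eta)|\le\frac Cb+C\int_\eta^{2b}q_1(s)\big(1+\bar M(s)\big)\frac{ds}{s^2},\qquad q_1(s)=q(s)+\gamma^{-2}(bs)^{1/2}.$$
A second integration gives
$$\bar M(\eta)\le C+C\int_\eta^{2b}q_1(s)\big(1+\bar M(s)\big)\frac{ds}s.$$
In the present case $\eta_*=\mathcal E/\gamma^2$, and the definitions give
$$q(s)\le C\eta_*/b+C(\eta_*/s)^4\qquad(s\le2b). \tag{4.5}$$
Hence
$$\int_{\eta_*}^{2b}q_1(s)\frac{ds}s\le C\frac{\eta_*}b\log\frac{2b}{\eta_*}+C+C\frac b{\gamma^2}\le C.$$
Gronwall's inequality proves the claim.

*Step 4: conclusion.* Take $n=p$ and
$$\phi_y=\sum_{k<N}\frac{(iy)^k}{k!}(Y\cdot\nabla)^k\phi.$$
Then $|\phi_y|\le C$ and $s\,|(\partial_y-iY\cdot\nabla)\phi_y|\le C\gamma^{-2}s^N\le Cq(s)$. Integrate (4.4) over $0\le y\le\rho\gamma^2$. For $\eta_*\le\eta\le\rho\gamma^2$ this gives
$$\Big|\int K_p(x,i\eta)\phi\,dx\Big|\le C\gamma^2h^{-2}\Big(\gamma^{2-2p}+\int_\eta^1q(s)s^{-p}ds\Big)\le C\gamma^2h^{-2}\eta^{1-p}q(\eta).$$
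Here we used that $p=N+2$, that $q(s)s^{-N}$ decreases, and that $(\eta/\gamma^2)^{p-1}\le q(\eta)$. Thus (4.2) holds even down to $\eta=\eta_*$.

By (2.3) and (2.4), the left side of (4.1) is at most
$$C\gamma^2h^{-2}\Big(\eta_*+\int_{\eta_*}^bq(\eta)\,d\eta\Big).$$
By (4.5) this is at most $C\gamma^2h^{-2}\eta_*\le Ch^{-2}\mathcal E$. ∎

## 5. Calculations and main theorem

### 5.1. Comparison of the two Weyl expressions

**Lemma 5.1.** For $\phi$ as in Proposition 4.1,
$$\Big|\int(\mathcal N^{\rm MW}-\mathcal N^{\rm W})(x,0)\,\phi\,dx\Big|\le C\vartheta(b).$$
Only the $C^{N,\omega}$ bounds of the coefficients are needed.

*Proof.* Let $W=-V/F$ and $Z=\nabla W/|\nabla W|^2$. Let $\mathsf s_{k+1}$ be the periodic primitive of $\mathsf s_k$ with mean zero. By (3.6) we must estimate $b\int\mathsf s_0(W/2b)|f|\phi\,dx$. We integrate by parts using
$$\mathsf s_k(W/2b)=2b\,Z\cdot\nabla\big[\mathsf s_{k+1}(W/2b)\big].$$

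If $\gamma<1$, one integration suffices, because $\operatorname{div}(|f|\phi Z)=O(\gamma^{-2})$ on a set of area $O(\gamma^2)$.

If $\gamma=1$, then $N-1$ integrations lead to a constant multiple of $b^{N+1}\int Z'\cdot\nabla[\mathsf s_N(W/2b)]\,dx$. Here the field $Z'$ has compact support and modulus of continuity $O(\omega)$. Mollify $Z'$ at scale $b$ and integrate by parts once more. Both the mollification error and the resulting integral are $O(b^N\omega(b))$. ∎

### 5.2. Main theorem

**Theorem 5.2.** Let $A$ satisfy (1.1) and (1.2), with $g^{jk},f,V\in\mathcal F^N$.

(i) Under condition (1.3),
$$\mathrm R^{\rm W}+\mathrm R^{\rm MW}\le C\mu^{-1}h^{-1}+Ch^{-2}\vartheta(\mu h|\log\mu h|).$$

(ii) Under condition (1.4), if $N\ge2$,
$$\mathrm R^{\rm W}+\mathrm R^{\rm MW}\le C\mu^{-1}h^{-1}+C\mu^2|\log\mu h|.$$

*Proof.* Put $\eta_1=C_2b|\log b|$, with $C_2$ so large that $be^{-c\eta_1/b}\le b^p$. Note that $h^2|\log b|\le\hbar$ and $h^{-2}\hbar=\mu^{-1}h^{-1}$.

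(i) We have $\vartheta(h)|\log b|+\eta_1^p\le C\vartheta(\eta_1)$. So (3.3) gives
$$|e_{\eta_1}-h^{-2}\mathcal N^{\rm W}|\le Ch^{-2}\big(\hbar+\vartheta(\eta_1)\big).$$
Split $\psi$ into finitely many pieces and apply Proposition 4.1 with $\gamma=1$. By (4.1), (4.2) and (2.4),
$$\Big|\int\big(e(x,x,0)-e_{\eta_1}\big)\psi\,dx\Big|\le Ch^{-2}\Big(\mathcal E+\int_b^{\eta_1}q(\eta)\,d\eta\Big)\le Ch^{-2}\big(\hbar+\vartheta(\eta_1)\big).$$
By concavity of $\omega$, $\vartheta(\eta_1)\le C\vartheta(b|\log b|)$. This bounds $\mathrm R^{\rm W}$, and Lemma 5.1 then bounds $\mathrm R^{\rm MW}$.

(ii) Put $\gamma(x)=c_1|\nabla(V/F)(x)|$, with $c_1$ so small that $\gamma\le1$ and $\gamma$ has Lipschitz constant at most $1$. By (1.4) and the inverse function theorem,
$$\operatorname{mes}\{x\in\Omega_0:\gamma(x)\le t\}\le Ct^2.$$
The coefficients also satisfy Definition 1.1 with $N=1$ and $\omega(t)=\min(t,1)$. We use these values from now on, so that $p=3$, $\Delta=2h^2$ and $\vartheta(b)=b^2$.

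Let $\gamma_0=(b/\rho)^{1/2}+\mu^{-1}$. A Whitney partition gives $\psi=\psi_0+\sum_\iota\phi_\iota$ with the following properties.

- The function $\psi_0$ is bounded and supported in $\{\gamma\le\gamma_0\}$.
- Each $\phi_\iota$ is as in Proposition 4.1, with $\gamma=\gamma_\iota\ge\gamma_0$.
- The corresponding discs have bounded overlap.

By the measure bound, each dyadic range contains only boundedly many $\gamma_\iota$. Therefore
$$\sum_\iota\mathcal E_\iota\le C\big(\hbar+b^2|\log b|\big). \tag{5.1}$$

By (2.3), (3.1) and (3.3) with $\eta=b$, and by (3.6), both remainders are $O(h^{-2}b)$ pointwise. So $\psi_0$ contributes at most $Ch^{-2}b\gamma_0^2\le Ch^{-2}(b^2+\hbar)$.

Estimate (3.3) also gives $|e_{\eta_1}-h^{-2}\mathcal N^{\rm W}|\le Ch^{-2}(b^2+\hbar)$. In view of (4.1), (5.1) and Lemma 5.1, it remains to prove
$$\Big|\int(e_b-e_{\eta_1})\phi_\iota\,dx\Big|\le Ch^{-2}\mathcal E_\iota. \tag{5.2}$$

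Consider the holomorphic functions
$$I(z)=\int K_3(x,z)\phi_\iota\,dx,\qquad\Psi(z)=I(z)\exp\Big(-\frac{iz}{C_2b}-\frac{z^2}{\eta_1^2}\Big)$$
on the rectangle $|\operatorname{Re}z|\le b^{2/3}$, $b\le\operatorname{Im}z\le\eta_1$. Since $b^{2/3}\ll\gamma_\iota$, Propositions 3.1 and 4.1 apply uniformly to $A-\operatorname{Re}z$. They give the following bounds on the boundary.

- On the bottom side, (4.2) gives $|I|\le Ch^{-2}b^{-3}\mathcal E_\iota$, and the exponential is bounded.
- On the top side, (3.2) gives $|I|\le C\gamma_\iota^2h^{-2}b^{-2}(b^2+\hbar)\le Ch^{-2}b^{-2}\mathcal E_\iota$, and the exponential is $O(1/b)$.
- On the vertical sides, (3.2) gives $|I|\le Ch^{-2}b^{-2}$, and the exponential is smaller than any power of $b$.

By the maximum principle, $|\Psi|\le Ch^{-2}b^{-3}\mathcal E_\iota$ in the whole rectangle. Hence
$$|I(i\eta)|\le Ch^{-2}b^{-3}\mathcal E_\iota\,e^{-\eta/(C_2b)},\qquad b\le\eta\le\eta_1.$$
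Integration of (2.4) now gives (5.2). ∎

### 5.3. Framing approximations

**Corollary 5.3.** Suppose only that $g^{jk},f,V\in C^{N,\omega}$ and $V_j\in C^1$, and that the other assumptions of Theorem 5.2 hold in a neighbourhood of $\overline\Omega$. Then for small $h$ there are self-adjoint mollified operators $\tilde A^-\le A\le\tilde A^+$ whose spectral functions satisfy the estimates of Theorem 5.2. Here $\mathcal N^{\rm W}$ and $\mathcal N^{\rm MW}$ are computed from the original coefficients.

*Proof.* Take a real $k\in C_0^\infty$ with integral $1$ and vanishing moments of orders $1,\dots,N+1$. Put
$$\tilde a(x)=\int a(x+hy)k(y)\,dy,\qquad U(x)=h\int_0^1\!\!\int y\,f(x+thy)k(y)\,dy\,dt.$$
For $a\in\{g^{jk},f,V\}$ we have $\tilde a\in\mathcal F^N$ and $|\tilde a-a|\le C\vartheta(h)$. Also $\operatorname{div}U=\tilde f-f$ and $\mu|U|\le C\vartheta(h)$.

Let $0\le\chi\le1$ be a cutoff in the given neighbourhood, equal to $1$ on $\Omega$. Define $\tilde A^\pm$ by the coefficients
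$$\mathbf g+\chi\big(\tilde{\mathbf g}-\mathbf g\pm C_3\vartheta(h)\big),\qquad(V_1,V_2)+\chi U^\perp,\qquad V+\chi\big(\tilde V-V\pm C_3\vartheta(h)\big).$$
The interior $H^2$ estimate holds for Lipschitz coefficients, so $\tilde A^\pm-A$ has $A$-bound $O(h)$. Hence $\tilde A^\pm$ are self-adjoint on the domain of $A$.

Mollification changes the integrand of the quadratic form by at most $C\chi\vartheta(h)(|Pv|^2+|v|^2)$. Thus $\tilde A^-\le A\le\tilde A^+$ for large $C_3$.

Theorem 5.2 applies to $\tilde A^\pm$. Returning to the original coefficients changes $\mathcal N^{\rm W}$ by $O(\vartheta(h))$, which is within the stated bounds. Finally, the comparison of $\mathcal N^{\rm W}$ with $\mathcal N^{\rm MW}$ used only (3.6), Lemma 5.1 and the partitions of unity, so it applies to the original coefficients. ∎

**Remark 5.4.** (i) Theorem 5.2 applies equally to the coarser mollifications of [Iv1]. Returning to the original coefficients then adds the approximation error $Ch^{-2}\int\vartheta(\varepsilon)\,dx$, as it does there.

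(ii) The Weyl series $\mathcal N^{\rm W}_{2,\infty}$ of [Iv1] is the expansion of $\mathcal N^{\rm MW}$ in powers of $\mu h$. Its higher terms are supported where $V=\tau$. Under (1.2) it equals $\mathcal N^{\rm W}$ at $\tau=0$, so that form of the theorem is included.

(iii) For $N\ge2$ and $\mu\le(h|\log h|)^{-1/3}$, part (ii) gives the sharp remainder $O(\mu^{-1}h^{-1})$ under either condition, since (1.3) implies (1.4).
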